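# Resolution of high-order rogue waves of the Hirota equation for arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the large-parameter behaviour of order-$N$ rogue waves of the Hirota equation with no assumption on how the parameters grow. Along a subsequence, every sequence of such waves splits into rogue waves of orders $n_1,\dots,n_J$. The error is uniform on the whole space-time plane and is of the order of the inverse separation. The orders satisfy $\sum n_l(n_l+1)=N(N+1)$, and two prescribed waves can occur together if and only if their orders add up to at most $N$. We also prove the Clarkson–Mansfield simple-root conjecture for the second member of the Yablonskii–Vorob'ev hierarchy, which settles the pentagonal pattern at every order.

## 1. Introduction

Rogue waves are large, short-lived excitations of a uniform background, observed in water and in optical fibres. Their basic model is the Peregrine solution [2] of the nonlinear Schrödinger (NLS) equation. It begins a hierarchy of rational solutions whose $N$-th member has $N$ complex parameters, translations included [3–6].

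Adding third-order dispersion and a matching nonlinear correction gives the Hirota equation [7],
$$
iq_t+\alpha(q_{xx}+2|q|^2q)+i\beta(q_{xxx}+6|q|^2q_x)=0,\qquad \alpha,\beta\in\mathbb R. \tag{1.1}
$$
It contains the NLS equation ($\beta=0$) and the complex modified KdV equation ($\alpha=0$). Its low-order rogue waves appear in [8,9]. Li, Wu, Wang and He [1] constructed those of arbitrary order. From plots up to order six they sorted them into fundamental, ring, triangular and combined patterns, and reported a total of $N(N+1)/2$ peaks. A similar NLS catalogue is given in [10].

Many of these patterns have since been explained. For the NLS equation, Yang and Yang showed that one large parameter places Peregrine waves at the roots of a polynomial of the Yablonskii–Vorob'ev hierarchy [11]. Several large parameters lead to Adler–Moser polynomials [12], whose multiple roots were treated by Lin and Ling [13] and by Yang and Yang [14]. Wu and Zhang [15] studied the multi-component Hirota equation.

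These analyses follow special paths in parameter space, given by prescribed powers of one large number. The one-parameter patterns also rely on the conjecture of Clarkson and Mansfield [16] that the nonzero roots of the hierarchy polynomials $Q_N^{[m]}$ are simple. It is known for $m=1$ [17] and for $N\le 2m+1$ [15].

Here we treat all paths at once, and we determine exactly which pairs of waves can emerge from a wave of order $N$. To our knowledge these results are new for the NLS equation as well. We also prove the simple-root conjecture for $m=2$ and all $N$.

The method is to compactify the parameter space. The description of solutions by subspaces comes from Sato and Segal–Wilson [18], and the dressing viewpoint is that of Terng–Uhlenbeck [19]. The closest analogue we know is the uniform description of NLS multisolitons on the zero background by Koch and Tataru [20].

Section 2 extends the Darboux transformation to the compactified space. Section 3 contains the classification, and Section 4 discusses what remains open. The simple-root theorem is proved in the Appendix.

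## 2. The Darboux transformation on a compact parameter space

Since $\alpha,\beta$ are arbitrary, we may scale the background amplitude to $1$. Take the seed $e^{i\rho}$ with
$$\rho=ax+\big[\alpha(2-a^2)+\beta(a^3-6a)\big]t,$$
and put
$$
\gamma=\alpha-3a\beta,\qquad v=2a\alpha+\beta(6-3a^2),\qquad z=x-vt+2i\gamma t .
$$
We assume $\gamma\neq0$ throughout; otherwise even the first-order solution is not localized. Thus $z$ is a complex coordinate on the $(x,t)$-plane.

With $\zeta=\lambda+a/2$ and $\psi=e^{i\rho\sigma_3/2}\phi$, the Lax pair [1,9] at the seed becomes
$$
\phi_x=M\phi,\quad \phi_t=\Omega M\phi,\qquad 
M=\begin{pmatrix}-i\zeta&1\\-1&i\zeta\end{pmatrix},\quad \Omega=4\beta(\zeta^2+1)+2\gamma\zeta-v .
$$
We have $M^2=k^2I$ with $k^2=-(\zeta^2+1)$. Near $\zeta=i$ write $\zeta=i\sqrt{1+k^2}$. Then
$$
\xi_z:=k(x+\Omega t)=zk+\chi(k)\operatorname{Im}z,\qquad \chi=ik\big(\sqrt{1+k^2}-1\big)-\tfrac{2\beta}{\gamma}k^3 .
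$$
The series $\xi_z$ is odd in $k$ and additive in $z$, and $\chi=O(k^3)$.

Let $\mathcal F=\mathbb C[[k]]$ and $\mathcal O=\mathbb C[[k^2]]=\mathbb C[[\zeta-i]]$. The map $\iota(f)=f(M)(1,1)^T$ is an $\mathcal O$-isomorphism $\mathcal F\to\mathcal O^2$, and $\iota(kf)=M\iota(f)$. For each odd series
$$\eta=s_0k+s_1k^3+s_2k^5+\cdots,$$
the vector $\iota(e^{\eta+\xi_z})$ solves the Lax pair. The parameters of [1] expand the same shift $\eta/k$ in powers of $\zeta-i$, so they differ from ours by an invertible triangular substitution.

Let $X_N$ be the set of $\mathcal O$-submodules of $\mathcal F$ of codimension $N$. Each contains $k^{2N}\mathcal F$, so $X_N$ is a compact subset of the Grassmannian of $N$-planes in $\mathcal F/k^{2N}\mathcal F$. Every $L\in X_N$ has the form
$$
L_{N,n}(\eta)=k^{N-n}\big(\mathcal O e^{\eta}+k^{2n}\mathcal F\big),\qquad 0\le n\le N. \tag{2.1}
$$
Indeed, an element of lowest valuation $N-n$ is $k^{N-n}e^\eta$ times an even unit. The valuations of $L$ are stable under adding $2$ and omit exactly $N$ values, so they include all integers $\ge N+n$. We call $n$ the *order* of $L$. We write
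$$L_N=L_{N,N},\qquad E_n=L_{N,n}(0),\qquad d_n=n(n+1)/2 .$$
For a polynomial $A(\zeta)$, let $A^*(\zeta)=\overline{A(\bar\zeta)}$.

**Theorem 1.** *For each $L\in X_N$ there is a unique matrix*
$$T=\begin{pmatrix}A&B\\-B^*&A^*\end{pmatrix},\qquad A \text{ monic of degree }N,\quad \deg B<N,$$
*with $T\iota(L)\subset k^{2N}\mathcal O^2$. Let $B_{N-1}$ be the coefficient of $\zeta^{N-1}$ in $B$, and set $U(L)=(-1)^N(1+2iB_{N-1})$. Then:*

1. *$U$ extends smoothly to a neighbourhood of $X_N$ in the Grassmannian. In particular, it is Lipschitz on $X_N$.*
2. *$U(L_{N,n}(\eta))=U(L_n(\eta))$, and $U(E_0)=1$.*
3. *With $u_n(z;\eta)=U(L_n(\eta+\xi_z))$, the function $q_n=e^{i\rho}u_n$ is the order-$n$ rogue wave of (1.1). It satisfies $|u_n|\le 2n+1=|u_n(0;0)|$.*

*Proof.* Because $L$ is a module, the condition on $T$ is equivalent to
$$\operatorname{Res}_{\zeta=i}\,(\zeta-i)^{-N}T\iota(f)=0$$
for $f$ in a basis of $L/k^{2N}\mathcal F$. These are $4N$ real linear equations in $4N$ real unknowns, and they make sense on the whole Grassmannian.

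Let $T$ solve the homogeneous system, so that $\deg A,\deg B<N$. An $\mathcal O$-basis of $\iota(L)$ has determinant vanishing to order exactly $N$ at $\zeta=i$. Hence $(\zeta-i)^N$ divides the real polynomial $\det T=AA^*+BB^*$, and so does $(\zeta^2+1)^N$. By degree, $\det T=0$, which gives $A=B=0$. The system is therefore nonsingular on $X_N$. This proves existence, uniqueness and (1).

If $T$ belongs to $L\in X_{N-1}$, then $i\sigma_3TM$ belongs to $kL\in X_N$. Its upper right entry is $iA-\zeta B$, which gives $U(kL)=U(L)$. This proves (2).

For $L_n(\eta+\xi_z)$, the condition says that $T\iota(e^{\eta+\xi_z})$ vanishes to order $n$ at $\zeta=i$. This is the confluent form of the $n$-fold Darboux transformation [1,4]. The confluent limit exists with all derivatives because the system is nonsingular. Equivalently, $T$ is a product of $n$ one-fold factors $\zeta+i-2i\Pi$, where each $\Pi$ is an orthogonal projector of rank one. Each factor adds $4\Pi_{12}$ to $1+2iB_{n-1}$, and $|4\Pi_{12}|\le2$. When $\eta=0$ and $z=0$, every $\Pi$ projects onto $(1,1)^T$. This gives the known height $2n+1$ (cf. [21]). ∎

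For example,
$$u_1(z;0)=1-\frac{4(1+2i\operatorname{Im}z)}{1+4|z|^2}.$$
For $\alpha=10$, $\beta=1$, $a=0$, this gives, up to sign, the first-order solution in the appendix of [1].

### Adler–Moser polynomials and dilations

Given a basis of $L/k^{2N}\mathcal F$, let $\Delta(L)$ be the determinant of the coefficients of $k^N,\dots,k^{2N-1}$. It vanishes exactly when $L$ contains a nonzero polynomial of degree less than $N$. Transporting the basis, define
$$
\tau_L(w)=\Delta(e^{wk}L),\qquad P_L(z)=\Delta(e^{\xi_z}L).
$$
Up to a constant factor, both depend continuously on $L$. For $L=L_{N,n}(\eta)$ they equal $\Theta_n(\eta+wk)$ and $\Theta_n(\eta+\xi_z)$, where
$$
\Theta_n(\eta)=\det_{1\le \mu,\nu\le n}\big([k^{2\mu-\nu}]\,e^{\eta}\big)
$$
is the Adler–Moser polynomial [22]. It is homogeneous of degree $d_n$ when $s_h$ has weight $2h+1$, and $\Theta_n(k)\ne0$. Consequently $\deg\tau_L=d_n$, and
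$$
P_L(z)=\text{const}\cdot z^{d_n}+\text{terms of lower total degree in } z,\bar z. \tag{2.2}
$$
So the zero set $Z(L)$ of $P_L$ is compact, and $P_L$ has winding number $d_n$ on large circles.

Let $\delta(L)\in[0,\infty]$ be the smallest modulus of a root of $\tau_L$. It is continuous on $X_N$ by Hurwitz's theorem. The dilation $D_Rf(k)=f(k/R)$, $R\in\mathbb C\setminus\{0\}$, acts on $X_N$, and $\delta(D_RL)=\delta(L)/|R|$.

Let $I_n$ be the set of exponents below $2N$ of the monomials in $E_n$. The chart $V_n$ around $E_n$ consists of the planes with a basis
$$
k^\mu+\sum_{\nu\notin I_n}c_{\mu\nu}k^\nu,\qquad \mu\in I_n .
$$
In this chart $D_R$ multiplies $c_{\mu\nu}$ by $R^{\mu-\nu}$. Note that $V_0=\{\Delta\ne0\}$, and that $\mu>\nu$ for all coordinates of $V_0$.

**Lemma 1.** *If $\delta(L),\delta(L')\ge\frac12$ and $r\ge1$, then*
$$|U(D_{1/r}L)-U(D_{1/r}L')|\le C\operatorname{dist}(L,L')/r .$$
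*Moreover, $|U(L)-1|\le C/(1+\delta(L))$ on $X_N$.*

*Proof.* The set $\{\delta\ge\frac12\}$ is compact in $V_0$. The map $D_{1/r}$ preserves it and multiplies every coordinate by a factor of at most $1/r$. Since $U$ is Lipschitz, the first bound follows.

For $1\le\delta(L)<\infty$, apply that bound to $D_rL$ and $E_0$ with $r=\delta(L)$. If $\delta(L)=\infty$, then $L=E_0$. If $\delta(L)<1$, use the boundedness of $U$. ∎

**Lemma 2.** *Let $|R_j|\to\infty$ and $D_{R_j}L_j\to\Lambda$. Then the finite limit points of $Z(L_j)/R_j$ are exactly the roots of $\tau_\Lambda$. On any circle avoiding these roots, $P_{L_j}(R_jw)$ and $\tau_\Lambda(w)$ have the same winding number for large $j$.*

*Proof.* We have $D_Re^{\xi_{Rw}}L=e^{wk+O(|w|/|R|^2)}D_RL$. Hence suitable constant multiples of $P_{L_j}(R_jw)$ converge locally uniformly to $\tau_\Lambda(w)$. Every root of $\tau_\Lambda$ has positive winding number, so it attracts zeros. ∎

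**Remark 1.** The function $u_n$ determines its order. The only coordinate of $V_0$ with $\mu-\nu=1$ is $c_{N,N-1}=\tau_L'(0)/\tau_L(0)$. At $L_{N,n}(\eta+\xi_z)$ it equals $d_n/z+O(|z|^{-2})$, and the other coordinates are $O(|z|^{-2})$. Expanding $U$ at $E_0$ and comparing with $u_1$ gives
$$u_n=1+i\,n(n+1)\operatorname{Im}(1/z)+O(|z|^{-2}).$$

## 3. The high-order rogue waves

### 3.1. Resolution for arbitrary parameters

**Theorem 2 (Resolution).** *Let $N\ge1$, and let $\eta_j$ be any sequence of parameters. Along a subsequence there are orders $n_1,\dots,n_J\ge1$, centres $z_{l,j}$ and convergent parameters $\eta_{l,j}$ such that $R_j=\min_{l\ne l'}|z_{l,j}-z_{l',j}|\to\infty$ and*
$$
\sup_{z\in\mathbb C}\Big|u_N(z;\eta_j)-1-\sum_{l=1}^J\big(u_{n_l}(z-z_{l,j};\eta_{l,j})-1\big)\Big|\le \frac{C}{R_j}, \tag{3.1}
$$
*with $C$ independent of $j$. If $J=1$, the left side is zero. The centres can be chosen among the zeros of $\Theta_N(\eta_j+\xi_z)$, and*
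$$
\sum_{l=1}^J\frac{n_l(n_l+1)}2=\frac{N(N+1)}2,\qquad n_l+n_{l'}\le N\quad(l\ne l'). \tag{3.2}
$$

We call the limiting waves the *profiles* of the sequence. The proof uses four lemmas.

**Lemma 3.** *There is a constant $C=C(N,\beta/\gamma)$ such that, for every $L\in X_N$, the set $Z(L)$ has at most $C$ components, each of diameter at most $C$, and*
$$
|U(e^{\xi_z}L)-1|\le \frac{C}{1+\operatorname{dist}(z,Z(L))}. \tag{3.3}
$$

*Proof.* A real algebraic set in the plane, defined by equations of degree at most $d$, has at most $d(2d-1)$ components [23]. This bounds their number.

Suppose that $Z(L_j)$ has a component of diameter $R_j\to\infty$. Since $Z(e^{\xi_z}L)=Z(L)-z$, we may assume that it contains $0$. By compactness we may also assume $D_{R_j}L_j\to\Lambda$. The component meets every circle $|z|=\theta R_j$ with $0<\theta<\frac12$. By Lemma 2, $\tau_\Lambda$ has infinitely many roots, which is impossible.

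For (3.3), take $z=0$. By Lemma 1, it suffices to show that $\delta(L)\ge\frac12\operatorname{dist}(0,Z(L))$ whenever this distance is large. If not, there are $L_j$ with $R_j=\operatorname{dist}(0,Z(L_j))\to\infty$, $D_{R_j}L_j\to\Lambda$ and $\delta(\Lambda)\le\frac12$. But Lemma 2 gives $\delta(\Lambda)\ge1$. ∎

**Lemma 4.** *If $L_j\to L_{N,n}(\eta)$, then for large $j$ the module $L_j$ contains an element $p_je^{\eta_j}$. Here $p_j$ is a monic polynomial of degree $N-n$ tending to $k^{N-n}$, and the $\eta_j$ are odd series converging to a series congruent to $\eta$ modulo $k^{2n}$.*

*Proof.* Choose polynomials $f_j\in L_j$ of degree less than $2N$ that converge to the truncation of $k^{N-n}e^\eta$. Exactly $N-n$ roots of $f_j$ tend to $0$. Collect them in $p_j$. The unit $f_j/p_j$ is an even unit times $e^{\eta_j}$, where $\eta_j$ is the odd part of its logarithm. Dividing $f_j$ by that even unit keeps it in $L_j$. ∎

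**Lemma 5.** *Let $z_j\to\infty$. If $L_j$ and $e^{\xi_{z_j}}L_j$ converge in $X_N$ to modules of orders $n$ and $n'$, then $n+n'\le N$.*

*Proof.* Take $f=f_0+kf_1$ and $g=g_0+kg_1$ in a module $L\in X_N$, with $f_0,f_1,g_0,g_1\in\mathcal O$. The determinant $f_0g_1-f_1g_0$ is divisible by $k^{2N}$, because $L$ has codimension $N$. Thus $f(-k)g(k)$ is even modulo $k^{2N+1}$.

Lemma 4 supplies elements $f=p_je^{\eta_j}$ and $g=\tilde p_je^{\tilde\eta_j-\xi_{z_j}}$ of $L_j$, with $\eta_j,\tilde\eta_j$ bounded. For these, the evenness says
$$
p_j(-k)\,\tilde p_j(k)\in L_N(\eta_j-\tilde\eta_j+\xi_{z_j}).
$$
This polynomial has degree $2N-n-n'$. By (2.2), $\Theta_N(\eta_j-\tilde\eta_j+\xi_{z_j})\ne0$ for large $j$. So the degree is at least $N$. ∎

**Lemma 6.** *Let $L_j\to L_{N,n}(\eta)$ with $n\ge1$, and let $R_j\to\infty$. Suppose that $Z(L_j)$ avoids $r_1\le|z|\le R_j/2$ for a fixed $r_1$. With $\eta_j$ as in Lemma 4, there are $\varepsilon,C>0$ such that, for large $j$,*
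$$|U(e^{\xi_z}L_j)-u_n(z;\eta_j)|\le C/R_j\qquad(|z|\le\varepsilon R_j).$$

*Proof.* The modules $L_j'=e^{-\eta_j}L_j$ tend to $E_n$, so they eventually lie in $V_n$. They contain the monic polynomials $k^{2h}p_j$, $0\le h<n$. The degrees of these polynomials are exactly the elements of $I_n$ below $N+n$, and $I_n$ contains all exponents from $N+n$ to $2N-1$. By triangular elimination, $c_{\mu\nu}=0$ unless $\mu>\nu$. Put
$$\sigma_j=\min_{\mu>\nu}|c_{\mu\nu}|^{-1/(\mu-\nu)}\in(0,\infty].$$
Then $\sigma_j\to\infty$.

We claim that $\sigma_j\ge cR_j$ for some $c>0$. Otherwise, along a subsequence, $\sigma_j/R_j\to0$ and $D_{\sigma_j}L_j'\to\Lambda\in V_n$. The largest coordinate of $\Lambda$ has modulus $1$, so $\Lambda\neq E_n$. Since the $\eta_j$ are bounded, also $D_{\sigma_j}L_j\to\Lambda$.

By Lemma 2, $\tau_\Lambda$ has no nonzero root, and its degree is the winding number of $P_{L_j}$ on $|z|=\sigma_j$. This equals the winding number on a fixed large circle, which is $d_n$ because $L_j\to L_{N,n}(\eta)$. Hence $\Lambda$ has order $n$, and all its elements are divisible by $k^{N-n}$. Its first basis vector is monic of degree $N-n$, so it equals $k^{N-n}$. Then (2.1) forces $\Lambda=E_n$. This contradiction proves the claim.

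It follows that
$$\operatorname{dist}(D_rL_j',E_n)\le Cr/R_j\qquad(1\le r\le cR_j).$$
For bounded $z$, the lemma now follows from the Lipschitz property of $U$.

For larger $z$, write $z=rw$ with $|w|=1$. Then
$$
e^{\xi_z}L_j=D_{1/r}(g\,D_rL_j'),\qquad L_{N,n}(\eta_j+\xi_z)=D_{1/r}(gE_n),\qquad g=e^{wk+O(1/r)} .
$$
We have $\delta(e^{wk}E_n)=1$. So if $r$ is large and $r/R_j$ is small, both $gD_rL_j'$ and $gE_n$ lie in $\{\delta\ge\frac12\}$. Their distance is $O(r/R_j)$, and Lemma 1 gives the bound $C/R_j$. ∎

*Proof of Theorem 2.* Let $L_j=L_N(\eta_j)$. The set $Z(L_j)$ is nonempty by (2.2). Choose a point in each of its components. By Lemma 3, we can pass to a subsequence on which the number of points is constant and each mutual distance is either bounded or tends to infinity. Keep one point $z_{l,j}$ from each group of points at bounded distance. Then $Z(L_j)$ lies in discs of a fixed radius about these centres.

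By compactness, we may assume that each $e^{\xi_{z_{l,j}}}L_j$ converges to a module of some order $n_l$. Since $\Delta$ vanishes at the limit, $n_l\ge1$.

On a fixed large circle about $z_{l,j}$, the winding number of $P_{L_j}$ is eventually $d_{n_l}$. There are no zeros outside these circles, so $\sum d_{n_l}=d_N$. Lemma 5 gives the inequality in (3.2).

If $J=1$, then $n_1=N$, and Lemma 4 gives an exact representation. Now let $J>1$. Within distance $\varepsilon R_j$ of a centre, apply Lemma 6; by (3.3), the other summands are $O(1/R_j)$ there. Elsewhere, (3.3) bounds $u_N-1$ and every summand by $C/R_j$. ∎

### 3.2. Which waves can occur together

**Theorem 3 (Coexistence).** *Two rogue waves of orders $n_1,n_2\ge1$, with arbitrary prescribed parameters, occur as profiles at different centres of one sequence of order-$N$ waves if and only if $n_1+n_2\le N$.*

*If $n_1+n_2=N$, their relative position can be any sequence $z_j\to\infty$. More generally, any finite list of rogue waves whose orders add up to at most $N$ occurs among the profiles of one sequence.*

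*Proof.* Necessity follows from Lemma 5 and Remark 1.

Let $n_1+n_2=N$, and let $\eta,\tilde\eta$ be the prescribed parameters. Set $K_j=L_N(\eta-\tilde\eta+\xi_{z_j})$. Then $D_{z_j}K_j\to L_N(k)\in V_0$. Taking the first basis vector in this chart, we find monic polynomials $H_j\in K_j$ of degree $N$ with
$$z_j^NH_j(k/z_j)\to H\in L_N(k).$$
If $H(0)=0$, then $H/k^2$ would be a polynomial of degree $N-2$ in $L_{N-1}(k)$. This contradicts $\Theta_{N-1}(k)\ne0$. Hence, for large $j$, the roots of $H_j$ are nonzero and $O(1/|z_j|)$.

Factor $H_j=\pm p_j(-k)\tilde p_j(k)$ in any way, with $p_j$ and $\tilde p_j$ monic of degrees $n_2$ and $n_1$. Define
$$L_j=\mathcal O\,p_je^{\eta}+k^{2N}\mathcal F .$$
This module has order $N$, because $p_j(0)\ne0$. It contains
$$
\tilde p_je^{\tilde\eta-\xi_{z_j}}=\pm\frac{H_j\,e^{-(\eta-\tilde\eta+\xi_{z_j})}}{p_j(k)p_j(-k)}\;p_je^{\eta},
$$
since the fraction is even modulo $k^{2N}$.

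Any subsequential limits of $L_j$ and $e^{\xi_{z_j}}L_j$ therefore contain $k^{N-n_1}e^\eta$ and $k^{N-n_2}e^{\tilde\eta}$, respectively. Their orders are at least $n_1$ and $n_2$, and Lemma 5 forces equality. The limits are thus $L_{N,n_1}(\eta)$ and $L_{N,n_2}(\tilde\eta)$, as required.

For a longer list, first add one arbitrary wave, if necessary, so that the orders add up to exactly $N$. Then use induction. Take a sequence that realizes all entries but the last, and apply the two-wave case to its $j$-th member and the last entry. This gives an order-$N$ wave within $1/j$ of that member on a disc containing the $j$-neighbourhoods of all its centres. The same wave is within $1/j$ of the last entry on a disjoint disc of radius $j$. ∎

**Corollary.** *As $R\to\infty$, the supremum of $|u_N(z;\eta)|+|u_N(z';\eta)|$ over all $\eta$ and all $|z-z'|\ge R$ tends to $2N+2$.*

*Proof.* By compactness, Lemma 5 and Theorem 1(3), the upper limit is at most $(2n+1)+(2n'+1)\le2N+2$. The value is approached by taking $\eta=0$, $z=0$ and $z'\to\infty$. ∎

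By Theorem 3, this total can also be shared between two distant peaks of heights tending to $2n+1$ and $2(N-n)+1$, for any $1\le n<N$.

**Remark 2.** The identity in (3.2) is a form of the peak count in [1] that holds for all parameters. The inequality is an additional restriction. For example, the count would allow a third-order wave to split into two second-order waves, but the inequality forbids this. For $N=3$ the possible types are exactly $(3)$, $(2,1,1,1)$ and $(1,1,1,1,1,1)$; the last occurs by Theorem 5 below.

In general, a profile of order $N-1$ is always accompanied by exactly $N$ Peregrine waves. NLS examples with $(n_1,n_2)=(N-1,1)$ and $(2,2)$ appear in [13].

### 3.3. Rings, triangles and pentagons

Put $Q_N^{[m]}(w)=\Theta_N(wk+k^{2m+1})$. By [11, Theorem 2], it equals $w^{d_{N_0}}$ times a polynomial in $w^{2m+1}$ with nonzero constant term. Here $N_0\in\{0,\dots,m\}$ is determined by $N\equiv N_0$ or $N\equiv-N_0-1\pmod{2m+1}$.

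Its nonzero roots are simple for $m=1$ [17] and for $3\le N\le2m+1$ [15, Theorem 1.1(ii)]. For $m=2$ this covers only $N\le5$. The Appendix removes that restriction.

**Theorem 4.** *For every $N$, all nonzero roots of $Q_N^{[2]}$ are simple.*

**Theorem 5.** *Let $1\le m<N$, and assume $m\le2$ or $N\le2m+1$. Let $s_m=A^{2m+1}$ with $|A|\to\infty$. Keep $s_h$ fixed for $h<m$, and let $s_h=O(|s_m|)$ for $h>m$. Then the error in (3.1) is $O(1/|A|)$, and the profiles are:*

1. *one Peregrine wave at $z=Aw+o(|A|)$ for each of the $d_N-d_{N_0}$ nonzero roots $w$ of $Q_N^{[m]}$;*
2. *if $N_0\geq1$, the order-$N_0$ wave with parameters $s_0,\dots,s_{N_0-1}$ at the origin.*

*Proof.* We have $D_AL_N(\eta)\to\Lambda:=L_N(k^{2m+1})$, and $\tau_\Lambda=Q_N^{[m]}$. By Lemma 2, the multiplicity of a root $w$ equals the sum of $d_{n_l}$ over the centres with $z_{l,j}/A\to w$. So each simple root carries exactly one profile, of order one.

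For the core, write $\eta=\eta_-+s_m\kappa^{2m+1}$. Here $\eta_-$ collects the terms with $h<m$, and $\kappa=k+O(k^3)$ is odd with bounded coefficients.

The modules $L_N(s_mk^{2m+1})=D_{1/A}\Lambda$ converge to a module spanned by monomials, hence to some $E_n$. Since $\tau_\Lambda(w/A)$, suitably normalized, tends to $w^{d_{N_0}}$, we get $n=N_0$. The substitution $k\mapsto\kappa$ fixes $E_{N_0}$. Therefore $L_N(\eta)\to L_{N,N_0}(\eta_-)$.

This profile exhausts the multiplicity at $w=0$. Distinct centres are thus separated by distances comparable to $|A|$. ∎

**Remark 3.** For the NLS equation, and assuming simple roots, these local limits are due to [11]. Theorem 5 adds a uniform error bound and makes the pentagonal case unconditional.

Its hypotheses include taking a single parameter of [1] large. With $m=N-\ell$ and $N\ge2\ell$, it gives $\ell$ concentric polygons, regular in the coordinate $z$, around a core of order $N-2\ell$. Each polygon carries $2(N-\ell)+1$ Peregrine waves. The cases $\ell=1,2,3$ correspond to the single, double and triple rings of [1], and $m=1$ gives the triangle.

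## 4. Conclusions and discussions

Rogue waves of order at most $N$ form a compact family. Consequently, however the parameters diverge, a wave of order $N$ can only break into rogue waves of lower order, subject to (3.2). Every pair of waves allowed by (3.2) does occur. Setting $\beta=0$ gives these statements for the NLS equation, and setting $\alpha=0$, $a\ne0$ gives them for the complex modified KdV equation.

Several questions remain. We have not determined the full list of types $(n_1,\dots,n_J)$ for $N\ge4$, where there may be further restrictions involving three or more profiles. Our constants come from compactness and are not explicit in $N$. The Clarkson–Mansfield conjecture remains open for $m\ge3$ and $N>2m+1$; Theorems 2 and 3 do not depend on it.

## 5. Appendix: proof of Theorem 4

The proof is 2-adic. For earlier arithmetic arguments in the case $m=1$, see [24].

By homogeneity, we may replace $k^5$ by $k^5/5$. Let $w$ be a multiple root, and put $\xi=wk+k^5/5$ and $\Lambda=L_N(\xi)$. We show that $w=0$.

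**Step 1: a polynomial identity.** The module $\Lambda$ contains a nonzero polynomial of degree at most $N-2$. Suppose it does not. Then $\tau_\Lambda(0)=0$ gives an element of degree exactly $N-1$. The derivative $\tau_\Lambda'(0)$ is the minor of the coefficients of $k^{N-1},k^{N+1},\dots,k^{2N-1}$, so its vanishing gives an element of degree exactly $N$. Multiplying these two by powers of $k^2$ produces $N+1$ independent elements of $\Lambda/k^{2N}\mathcal F$, which is impossible.

Choose such a polynomial $p=k^d+e_1k^{d-1}+\dots+e_d$, with $d\le N-2$ and coefficients in the number field $\mathbb Q(w)$. In this appendix the subscripts $0$ and $1$ on polynomials denote even and odd parts. Membership in $\Lambda$ means
$$
p_1\equiv p_0Y \pmod{k^{2N+1}},\qquad Y=\tanh\xi. \tag{5.1}
$$
The series $Y$ is odd and satisfies $Y'=(w+k^4)(1-Y^2)$. Its coefficients are therefore polynomials in $w$ whose rational coefficients have odd denominators.

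For a nonzero polynomial $f$, define the even polynomial
$$
G(f,w)=(w+k^4)(f_0^2-f_1^2)-(f_1'f_0-f_0'f_1).
$$
It has degree exactly $2\deg f+4$. The equation for $Y$ gives
$$
f_1\equiv f_0Y \ \ (\mathrm{mod}\ k^{h+1})\quad\Longrightarrow\quad G(f,w)\equiv0\ \ (\mathrm{mod}\ k^{h}). \tag{5.2}
$$
Both facts also hold in characteristic $2$. Applied to $p$, they force $d=N-2$ and
$$
G(p,w)=(-1)^dk^{2d+4}. \tag{5.3}
$$
If $d=0$, this already gives $w=0$, so assume $d\ge1$. With $e_h=0$ for $h>d$, the coefficients of $k^{2d+2}$ and $k^{2d}$ give
$$
e_1^2=2e_2,\qquad w=-e_2^2+2e_1e_3-2e_4. \tag{5.4}
$$

**Step 2: integrality.** Work in a finite extension $F$ of $\mathbb Q_2$ that contains these numbers, the roots of $(w+k^4)p(k)p(-k)$, and a primitive fifth root of unity $\omega$. Let $\kappa$ be a root of that product with largest 2-adic absolute value. If $|\kappa|>1$, then (5.3) gives
$$|\kappa|^{2d+4}=|(p_1'p_0-p_0'p_1)(\kappa)|\le|\kappa|^{2d-1},$$
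which is absurd. So $w$ and all $e_h$ are integral. A bar will denote reduction to the residue field.

**Step 3: $\bar p_0$ and $\bar p_1$ are coprime.** Write $\bar p=k^\nu f$ with $f(0)\ne0$. By (5.1) and $Y(0)=0$, the exponent $\nu$ is even, and $f_1\equiv f_0\bar Y \pmod{k^{2N+1-\nu}}$. By (5.2), $k^{2N-\nu}$ divides $G(f,\bar w)$, which has degree $2N-2\nu$. Hence $\nu=0$.

By (5.3), a common root of $\bar p_0$ and $\bar p_1$ could only be $0$, and we have just excluded it.

**Step 4: $\bar w=0$.** Consider the $d+1$ equations stating that the coefficients of $1,k^2,\dots,k^{2d}$ in $G(p,w)$ vanish. They have integer coefficients and $d+1$ unknowns $w,e_1,\dots,e_d$. In characteristic $2$,
$$G=(w+k^4)p^2+p_0p_1/k .$$
Its differential in a direction $(\dot w,\dot p)$, with $\deg\dot p<d$, is
$$
\dot w\,\bar p^{\,2}+(\bar p_0\dot p_1+\bar p_1\dot p_0)/k .
$$
This is an even polynomial of degree at most $2d$. If it vanishes, the coefficient of $k^{2d}$ gives $\dot w=0$. Coprimality then makes $\dot p$ a polynomial multiple of $\bar p$, so $\dot p=0$. The Jacobian of the system is therefore a unit.

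By Hensel's lemma, $(w,p)$ is the only integral solution over $F$ with its reduction. The same lemma, applied in the maximal unramified subextension, shows that the solution lies there. In that ring of integers $2$ is a prime element. Thus $e_1^2=2e_2$ forces $2\mid e_1$, and then $2\mid e_2$. The second equation of (5.4) gives $\bar w=0$.

**Step 5: $w=0$.** The pair $\big(\omega w,\ g(k)=\omega^{-d}p(\omega k)\big)$ also satisfies (5.1) and (5.3). Since $\bar w=0$, both $\bar p$ and $\bar g$ satisfy (5.1) with the same series $\bar Y$. So $\bar p_0\bar g_1-\bar p_1\bar g_0$ is divisible by $k^{2N+1}$. Its degree is at most $2d<2N$, so it vanishes.

Both polynomials are monic of degree $d$, and coprimality gives $\bar g=\bar p$. The two solutions thus have the same reduction. By the uniqueness in Step 4, $\omega w=w$, and hence $w=0$. ∎
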